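\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, array}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=black, citecolor=black, urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\rot}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Stab}{Stab}
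\DeclareMathOperator{\Gep}{Gep}
\DeclareMathOperator{\gldim}{gldim}

\begin{document}
\title[Global dimension flows and Gepner points]{Global dimension flows and Gepner points for fractional Calabi--Yau categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Qiu conjectured that the global dimension function contracts a space of Bridgeland stability conditions onto its lower sublevel sets.
We prove this for every fractional Calabi--Yau category, in an explicit range of levels.
Namely, if the Serre functor satisfies $\mathbb{S}^h\cong[m]$, then the stability conditions of global dimension less than $(m+1)/h$ flow to Gepner points, and global dimension decreases strictly until it equals $m/h$.
An eigenvalue condition improves the bound to $(m+2)/h$, which recovers the known case of total stability conditions for Dynkin quivers.
In particular, a Gepner point exists if and only if the infimum of the global dimension is $m/h$.
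The main tool is a way of adding stability conditions so that phases obey a see-saw inequality.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}
\subsection{Motivation and context}
The \emph{global dimension} of a stability condition $\sigma=(Z,\cP)$ on a triangulated category $\cD$ is
\[
\gldim\sigma=\sup\{\psi-\phi : \Hom(\cP(\phi),\cP(\psi))\neq 0\}.
\]
It was introduced by Ikeda and Qiu \cite{IQ,Qiu-gldim}; see \cite{KOT,WZ} for further study.
Qiu conjectured that this function gives rise to a flow on Bridgeland's space $\Stab(\cD)$ which contracts each sublevel set onto the lower ones \cite{Qiu-flow}.
Results in this direction are known for certain categories attached to marked surfaces \cite{Qiu-flow} and for the projective plane \cite{FLLQ}.
Very recently, Fan, Han, Qiu, Wu, Zhang and Zhang proved the conjecture for Dynkin quivers at all levels below $1$, which is the range of total stability \cite{FHQWZZ}.
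They introduced an explicit \emph{balancing flow} and analyzed it with the polygon models of \cite{QZ}.
Their analysis relies on there being finitely many indecomposable objects up to shift, all of which remain stable along the flow.

We are interested in arbitrary \emph{fractional Calabi--Yau} categories, meaning those whose Serre functor satisfies $\mathbb{S}^h\cong[m]$ for some $h\geq 1$ and $m\in\ZZ$.
Besides derived categories of Dynkin quivers, these include graded matrix factorizations of isolated singularities and Kuznetsov components of Fano hypersurfaces \cite{Kuz}.
For such a category the global dimension is at least $m/h$, and this value is attained at the \emph{Gepner points} of Toda \cite{Toda}: the stability conditions on which $\mathbb{S}$ acts by rotation.
Kikuta, Ouchi and Takahashi showed that a Gepner point exists as soon as the value $m/h$ is attained \cite{KOT}.
This leaves the question of whether the infimum can be $m/h$ without being attained.
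Gepner points are hard to construct in general, and for hypersurfaces their existence was only recently established \cite{ALT}.

\subsection{Results}
Our arguments apply to any exact autoequivalence $\Phi$ having a power which is a shift. Put
\[
g(\sigma)=\sup\{\phi^+_\sigma(\Phi E)-\phi_\sigma(E) : E\text{ is $\sigma$-semistable}\}.
\]
When $\Phi$ is the Serre functor, $g$ is the global dimension.
All stability conditions are required to have the support property with respect to a fixed lattice $\Lambda$ on which $\Phi$ acts (see \S\ref{sec:background}).
If $\Phi^h\cong[m]$ and $c=m/h$, then $g\geq c$ everywhere. We write $\Gep$ for the set of stability conditions $(Z,\cP)$ with
\[
Z\circ\Phi=e^{\ii\pi c}Z\qquad\text{and}\qquad \Phi\cP(\phi)=\cP(\phi+c)\quad\text{for all }\phi.
\]
We do not assume that $\Gep$ is nonempty.

\begin{theorem}\label{thm:main}
Let $\Phi$ be an exact autoequivalence of $\cD$ with $\Phi^h\cong[m]$, where $h\geq 3$. Put $c=m/h$ and $c'=(m+2)/h$, and suppose that $e^{\ii\pi c'}$ is not an eigenvalue of $\Phi$ on $\Lambda\otimes\CC$. Then the equation
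\begin{equation}\label{eq:flow}
\dot Z_t=e^{-\ii\pi g(\sigma_t)}\bigl(Z_t\circ\Phi-e^{\ii\pi c}Z_t\bigr)
\end{equation}
defines a continuous semiflow, for all $t\geq 0$, on $U=\{\sigma\in\Stab(\cD): g(\sigma)<c'\}$. It has the following properties.
\begin{enumerate}
\item The function $t\mapsto g(\sigma_t)$ is nonincreasing, and it is strictly decreasing as long as it exceeds $c$.
\item Every trajectory converges to a point of $\Gep$. Extended to $t=\infty$, the semiflow is a strong deformation retraction of $U$, and of $\{g\leq x\}$ for each $c\leq x<c'$, onto $\Gep$.
\item For $c<y\leq x<c'$, the set $\{g\leq x\}$ strongly deformation retracts onto $\{g\leq y\}$.
\end{enumerate}
\end{theorem}

The eigenvalue hypothesis can always be arranged by replacing $(h,m)$ with $(2h,2m)$. This gives an unconditional statement, which also answers the question about the infimum. (For $h=1$ every stability condition is a Gepner point.)

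\begin{corollary}\label{cor:serre}
Let $\cD$ have a Serre functor with $\mathbb{S}^h\cong[m]$, where $h\geq 2$. Then the conclusions of Theorem \ref{thm:main} hold for $g=\gldim$ with $c'=(m+1)/h$. In particular:
\begin{enumerate}
\item either $\cD$ has a Gepner point, or $\gldim\sigma\geq(m+1)/h$ for every $\sigma\in\Stab(\cD)$;
\item $\gldim$ has no local minimum with value strictly between $m/h$ and $(m+1)/h$;
\item if $e^{\ii\pi m/h}$ is a simple eigenvalue of $\mathbb{S}$ on $\Lambda\otimes\CC$, then for $x<(m+1)/h$ every connected component of $\{\gldim\leq x\}$ is contractible.
\end{enumerate}
\end{corollary}

The table below lists the range of levels covered in some examples. In its first row $h$ is the Coxeter number, and Theorem \ref{thm:main} applies directly because a Coxeter transformation of Dynkin type has no eigenvalue $1$. That row is the simply laced case of \cite[Theorem~1.2]{FHQWZZ}. The other rows use Corollary \ref{cor:serre} and the descriptions of Serre functors in \cite{GL,Kuz}.

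\begin{center}
{\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|}
\hline
Category & Serre functor & Levels covered\\
\hline\hline
Dynkin quiver other than $A_1$ & $\mathbb{S}^h\cong[h-2]$ & $[1-2/h,\,1)$\\ \hline
Tubular weighted projective line, largest weight $p$ & $\mathbb{S}^p\cong[p]$ & $[1,\,1+1/p)$\\ \hline
Kuznetsov component of a cubic threefold & $\mathbb{S}^3\cong[5]$ & $[5/3,\,2)$\\ \hline
Kuznetsov component of a quartic double solid & $\mathbb{S}^2\cong[4]$ & $[2,\,5/2)$\\ \hline
\end{tabular}}
\end{center}

In general, semistable objects can decay along the flow, and $\Phi$ need not preserve semistability. So we cannot follow polygons of central charges of individual objects. We work instead with convex polygons whose sides are themselves stability conditions. This requires a way to add two sides, which is provided by the next theorem.

\begin{theorem}\label{thm:sum}
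Let $\sigma,\tau\in\Stab(\cD)$. Suppose that there are $a,b\geq 0$ with $a+b<1$ such that
\[
\cP_\sigma(\phi)\subset\cP_\tau[\phi-a,\phi+b]\qquad\text{for all }\phi\in\RR.
\]
Then the segment $(1-t)Z_\sigma+tZ_\tau$ lifts to a continuous path $(\mu_t)_{t\in[0,1]}$ in $\Stab(\cD)$ from $\sigma$ to $\tau$. For every nonzero $E\in\cD$ we have
\[
\min\bigl(\phi^-_\sigma(E),\phi^-_\tau(E)\bigr)\leq\phi^-_{\mu_t}(E)\leq\phi^+_{\mu_t}(E)\leq\max\bigl(\phi^+_\sigma(E),\phi^+_\tau(E)\bigr).
\]
\end{theorem}

The constant $1$ is optimal, since the segment from $\sigma$ to its shift passes through the zero charge.
We prove Theorem \ref{thm:sum} in \S\ref{sec:sum}.
In \S\ref{sec:gepner} we obtain a Gepner point from any $\sigma\in U$ by finitely many additions.
In \S\ref{sec:flow} we use this point to control the flow for all time.

\begin{remark}
Our results concern only the stated range of levels. We make no claim about Qiu's conjecture at higher levels, and we do not know whether the bound in Corollary \ref{cor:serre}(1) is optimal.
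\end{remark}

\begin{remark}
Modulo the $\CC$-action, \eqref{eq:flow} is the balancing equation of \cite{FHQWZZ}. We also follow that paper in three further points: propagating a strict inequality around the polygon, the eigenvalue estimate for central charges, and the hitting time argument for (3).
The order on stability conditions used below appears in Li's work \cite{Li}, as do convexity results in which one real component of the charge is held fixed.
Lemma \ref{lem:seesaw} is an analogue, for sums of charges, of Rudakov's see-saw property for extensions \cite{Rudakov}.
The smoothing step in \S\ref{sec:gepner} is modeled on the classical convexity preserving convolutions of plane curves \cite{PS}.
\end{remark}

\section{Background and notation}\label{sec:background}
\subsection{Stability conditions}
We refer to \cite{Bridgeland} for the basic theory.
Let $\cD$ be a nonzero, essentially small triangulated category. Fix a surjection from $K(\cD)$ to a free abelian group $\Lambda$ of finite rank, and a norm on $\Lambda\otimes\RR$. We write $\|E\|$ for the norm of the class of $E$, and give $\Hom(\Lambda,\CC)$ the operator norm.

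A \emph{stability condition} $\sigma=(Z_\sigma,\cP_\sigma)$ consists of a central charge $Z_\sigma\in\Hom(\Lambda,\CC)$ and a compatible slicing. It is required to have a \emph{support constant}, that is, some $C>0$ with $\|E\|\leq C|Z_\sigma(E)|$ for all semistable $E$.
We write $\phi^+_\sigma(E)$ and $\phi^-_\sigma(E)$ for the largest and smallest phases of the Harder--Narasimhan (HN) factors $E_j$ of $E$.
For an interval $I$, the category $\cP_\sigma(I)$ consists of the objects whose HN factors have phases in $I$. It is closed under extensions.
The \emph{mass} $m_\sigma(E)=\sum_j|Z_\sigma(E_j)|$ satisfies $\|E\|\leq C\,m_\sigma(E)$.
We will need a weighted version of it once.

\begin{proposition}[{\cite[Proposition~3.3]{Ikeda}}]\label{prop:ikeda}
For $\lambda\in\RR$, put $m_{\sigma,\lambda}(E)=\sum_j|Z_\sigma(E_j)|e^{\lambda\phi_\sigma(E_j)}$. For every exact triangle $A\to E\to B$ we have $m_{\sigma,\lambda}(E)\leq m_{\sigma,\lambda}(A)+m_{\sigma,\lambda}(B)$.
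\end{proposition}

For $s>0$, let $s\sigma=(sZ_\sigma,\cP_\sigma)$.
For $a\in\RR$, let $\sigma\rot{a}$ be obtained from $\sigma$ by increasing all phases by $a$, so that its charge is $e^{\ii\pi a}Z_\sigma$.
Together these give a free action of $\CC$: we set $z*\sigma=e^{\Re z}\sigma\rot{\Im z/\pi}$, which has charge $e^zZ_\sigma$.

\subsection{Comparing stability conditions}
\begin{definition}
We write $\sigma\leq\tau$ if $\Hom(\cP_\sigma(\phi),\cP_\tau(\psi))=0$ whenever $\phi>\psi$. We write $\sigma<\tau$ if $\sigma\rot{\eps}\leq\tau$ for some $\eps>0$.
\end{definition}

By the existence of HN filtrations, each of the following is equivalent to $\sigma\leq\tau$:
\[
\cP_\sigma(\phi)\subset\cP_\tau({\geq}\,\phi)\ \text{ for all }\phi;\qquad\qquad
\cP_\tau(\phi)\subset\cP_\sigma({\leq}\,\phi)\ \text{ for all }\phi.
\]
Thus $\leq$ is reflexive and transitive, and it depends only on the slicings. We write $[\sigma,\tau]$ for the set of $\mu$ with $\sigma\leq\mu\leq\tau$.
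Bridgeland's distance $d$ between slicings satisfies
\[
d(\sigma,\tau)\leq\delta\iff\sigma\rot{-\delta}\leq\tau\leq\sigma\rot{\delta}
\]
by \cite[Lemma~6.1]{Bridgeland}. We use the next lemma constantly.

\begin{lemma}[{\cite[Lemma~6.4]{Bridgeland}}]\label{lem:unique}
If $Z_\sigma=Z_\tau$ and $d(\sigma,\tau)<1$, then $\sigma=\tau$. In particular, if $\nu'<\nu\rot{1}$, then an element of $[\nu,\nu']$ is determined by its charge.
\end{lemma}

\subsection{Deformations}
A sequence $\sigma_j$ converges to $\sigma$ in $\Stab(\cD)$ if and only if $d(\sigma_j,\sigma)\to0$ and $Z_{\sigma_j}\to Z_\sigma$. The map $\sigma\mapsto Z_\sigma$ is a local homeomorphism. In the presence of the support property, the deformation theorem takes the following uniform form.

\begin{theorem}[{\cite[Theorem~7.1 and its proof]{Bridgeland}; see also \cite{Bayer}}]\label{thm:deform}
Let $\sigma$ have support constant $C$, let $0<\eps\leq 1/10$, and let $W\in\Hom(\Lambda,\CC)$ satisfy $C\|W-Z_\sigma\|<\sin\pi\eps$. Then there is $\tau\in\Stab(\cD)$ with $Z_\tau=W$ and $d(\sigma,\tau)<\eps$.
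\end{theorem}

\begin{lemma}\label{lem:limits}
The following hold in $\Stab(\cD)$.
\begin{enumerate}
\item Every point has a neighborhood on which there is a common support constant, and on which $d(\tau,\tau')\leq K\|Z_\tau-Z_{\tau'}\|$ for some constant $K$.
\item If $Z_{\sigma_j}\to Z_\sigma$ and $\limsup d(\sigma_j,\sigma)<1$, then $\sigma_j\to\sigma$.
\item Let $(\sigma_t)_{0\leq t<T}$ be a continuous path with a common support constant. If its charges converge as $t\to T$, then so does $\sigma_t$.
\end{enumerate}
\end{lemma}
\begin{proof}
In Theorem \ref{thm:deform}, a $\tau$-semistable object $E$ satisfies $|W(E)|\geq(\cos\pi\eps-\sin\pi\eps)\,m_\sigma(E)$. Hence $2C$ is a support constant for $\tau$. For $\tau,\tau'$ near $\sigma$, deforming $\tau$ to the charge $Z_{\tau'}$ produces $\tau'$ by Lemma \ref{lem:unique}. This gives (1).

For (2), deform $\sigma$ to stability conditions $\sigma_j'\to\sigma$ with charges $Z_{\sigma_j}$. Then $\sigma'_j=\sigma_j$ for large $j$ by Lemma \ref{lem:unique}.

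For (3), let $Z_t$ be the charges and $Z_T$ their limit. If $s$ is close enough to $T$, then for every $t\in[s,T]$ there is $\tau_t$ with charge $Z_t$ and $d(\tau_t,\sigma_s)<1/10$. The path $\tau_t$ starts at $\sigma_s$ and is continuous by (2). By uniqueness of path lifting it agrees with $\sigma_t$ on $[s,T)$.
\end{proof}

\subsection{Autoequivalences and global dimension}
All autoequivalences are assumed to induce automorphisms of $\Lambda$. An autoequivalence $\Phi$ acts by $\Phi^*\sigma=(Z_\sigma\circ\Phi,\Phi^{-1}\cP_\sigma)$. This action preserves $\leq$ and $d$ and commutes with the $\CC$-action. The function $g$ of the introduction is characterized by
\begin{equation}\label{eq:g}
g(\sigma)\leq a\iff\Phi^*\sigma\leq\sigma\rot{a}.
\end{equation}
It follows that $g$ is $\CC$-invariant and that $g(\tau)\leq g(\sigma)+2d(\sigma,\tau)$. In particular $U$ is open.
If $\Phi^h\cong[m]$, then iterating \eqref{eq:g} shows that $g\geq m/h$.

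Suppose that $\cD$ is linear and $\Hom$-finite over a field and that $\Phi=\mathbb{S}$ is a Serre functor. Then $\Hom(E,F)\neq0$ if and only if $\Hom(F,\mathbb{S}E)\neq0$. The largest phase of a semistable $F$ with this property is $\phi^+_\sigma(\mathbb{S}E)$, so $g=\gldim$.

\section{Proof of the addition theorem}\label{sec:sum}
We begin by showing that a linear relation between nearby stability conditions forces an inequality between their slicings.

\begin{lemma}\label{lem:seesaw}
Let $\sigma,\tau,\mu\in\Stab(\cD)$ satisfy $d(\mu,\sigma)<1$, $d(\mu,\tau)<1$, and $Z_\mu=sZ_\sigma+tZ_\tau$ with $s,t\geq0$. Then for every $\psi\in\RR$,
\[
\cP_\sigma({\geq}\,\psi)\cap\cP_\tau({\geq}\,\psi)\subset\cP_\mu({\geq}\,\psi),\qquad
\cP_\sigma({\leq}\,\psi)\cap\cP_\tau({\leq}\,\psi)\subset\cP_\mu({\leq}\,\psi).
\]
Consequently, every interval $[\nu,\nu']$ containing $\sigma$ and $\tau$ also contains $\mu$.
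\end{lemma}
\begin{proof}
Let $A\neq0$ lie in the first intersection. Take the triangle $K\to A\to B$ in which $B$ is the last HN factor of $A$ for $\mu$, and suppose that its phase $\phi$ is less than $\psi$.
Since $K[1]\in\cP_\mu({>}\,\phi+1)$ and $d(\mu,\sigma)<1$, both $A$ and $K[1]$ lie in $\cP_\sigma({>}\,\phi)$, and therefore so does $B$.
We also have $B\in\cP_\sigma({<}\,\phi+1)$, so $\Im(e^{-\ii\pi\phi}Z_\sigma(B))>0$.
The same holds for $\tau$. As $s$ and $t$ are not both zero, this contradicts $\Im(e^{-\ii\pi\phi}Z_\mu(B))=0$.
The second inclusion is proved in the same way using the first HN factor.
\end{proof}

\begin{definition}
A pair $(\sigma,\tau)$ is \emph{summable} if $\sigma\rot{-a}\leq\tau\leq\sigma\rot{b}$ for some $a,b\geq0$ with $a+b<1$.
\end{definition}

This is the hypothesis of Theorem \ref{thm:sum}. It is a symmetric and open condition, and it holds whenever $\sigma\leq\tau<\sigma\rot{1}$.
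Even for such an ordered pair, the charges $Z_\sigma(E)$ and $Z_\tau(E)$ of an object can point in opposite directions. The key estimate rules out this cancellation for objects which are semistable on the segment.

\begin{lemma}\label{lem:support}
Let $(\sigma,\tau)$ be summable with constants $a,b$ and common support constant $C$, and put $\delta=a+b$. Let $\mu\in\Stab(\cD)$ have charge $(1-t)Z_\sigma+tZ_\tau$ with $t\in[0,1]$, and distance less than $1$ from both $\sigma$ and $\tau$. Then
\begin{equation}\label{eq:between}
\sigma\rot{-a}\leq\mu\leq\sigma\rot{b},\qquad\tau\rot{-b}\leq\mu\leq\tau\rot{a},
\end{equation}
and $C/\cos(\pi\delta/2)$ is a support constant for $\mu$.
\end{lemma}
\begin{proof}
The inequalities \eqref{eq:between} follow from Lemma \ref{lem:seesaw}.
Let $0\neq E\in\cP_\mu(\phi)$, and let $E_1,\dots,E_r$ be its HN factors for $\sigma$, with phases $\phi+x_1>\dots>\phi+x_r$.
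By \eqref{eq:between} we have $x_j\in[-b,a]$, so the numbers $y_j=x_j+(b-a)/2$ lie in $[-\delta/2,\delta/2]$.
For each of $\sigma$, $\tau$ and $\mu$, the HN factors of $E_j$ have phases in
\begin{equation}\label{eq:window}
[\phi+y_j-\delta/2,\ \phi+y_j+\delta/2]\subset[\phi-\delta,\phi+\delta].
\end{equation}
Setting $w_j=e^{-\ii\pi\phi}Z_\mu(E_j)$, we obtain
\[
\Re(e^{-\ii\pi y_j}w_j)\geq\cos(\pi\delta/2)\bigl((1-t)m_\sigma(E_j)+t\,m_\tau(E_j)\bigr)\geq C^{-1}\cos(\pi\delta/2)\|E_j\|.
\]
Since $0<\cos\pi y_j\leq1$, it follows that
\begin{equation}\label{eq:tan}
\Re w_j+\tan(\pi y_j)\Im w_j\geq C^{-1}\cos(\pi\delta/2)\|E_j\|.
\end{equation}

Now we use the semistability of $E$. Consider the triangle $A_k\to E\to B_k$, where $A_k$ has factors $E_1,\dots,E_k$ and $B_k$ has the remaining ones.
By \eqref{eq:window}, both $A_k$ and $B_k$ lie in $\cP_\mu[\phi-\delta,\phi+\delta]$.
As $A_k$ is an extension of $E$ by $B_k[-1]$, it lies in $\cP_\mu[\phi-\delta,\phi]$.
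Thus the partial sums $I_k=\Im(w_1+\dots+w_k)$ are nonpositive, and $I_r=0$. Summation by parts gives
\[
\sum_{j=1}^r\tan(\pi y_j)\Im w_j=\sum_{k=1}^{r-1}(\tan\pi y_k-\tan\pi y_{k+1})I_k\leq0.
\]
Adding the inequalities \eqref{eq:tan}, we find $|Z_\mu(E)|=\sum_j\Re w_j\geq C^{-1}\cos(\pi\delta/2)\|E\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sum}]
Let $J$ be the set of $t\in[0,1]$ for which there is a stability condition $\mu_t$ as in Lemma \ref{lem:support}. Then $0\in J$, and $\mu_t$ is unique by \eqref{eq:between} and Lemma \ref{lem:unique}.
The $\mu_t$ have a common support constant, and they lie within distance $\delta$ of $\sigma$ and $\tau$.
Apply Theorem \ref{thm:deform} with a fixed $\eps<1-\delta$. It gives $\eta>0$, independent of $t$, such that $t\in J$ implies $[t,t+\eta]\cap[0,1]\subset J$.
Hence $J=[0,1]$, and $\mu_1=\tau$ by uniqueness.
Since $d(\mu_t,\mu_{t'})\leq\delta$, the path is continuous by Lemma \ref{lem:limits}(2). The phase inequalities are Lemma \ref{lem:seesaw}.
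\end{proof}

\begin{definition}
The \emph{sum} of a summable pair is $\sigma\boxplus\tau=2\mu_{1/2}$. It is the unique stability condition with charge $Z_\sigma+Z_\tau$ at distance less than $1$ from both $\sigma$ and $\tau$.
\end{definition}

The sum lies in every interval which contains both summands. By uniqueness it commutes with autoequivalences and with the $\CC$-action.
By \eqref{eq:between} and Lemma \ref{lem:limits}(2) it depends continuously on the pair, and $\sigma\boxplus s\tau\to\sigma$ as $s\to0^+$.

If $\sigma_1\leq\dots\leq\sigma_r<\sigma_1\rot{1}$, then adding the terms one at a time gives an element $\sigma_1\boxplus\dots\boxplus\sigma_r$ of $[\sigma_1,\sigma_r]$. By Lemma \ref{lem:unique} it is the only element of this interval with charge $\sum_jZ_{\sigma_j}$. In particular, the bracketing does not matter.

We also need a strict and quantitative form of the see-saw inequality.

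\begin{lemma}\label{lem:strict}
Let $\beta,\gamma\in\Stab(\cD)$ and $0<\eps<1$. There is $\eta>0$ such that the following hold for all $\alpha\in\Stab(\cD)$ and $0<s\leq1$.
\begin{enumerate}
\item If $\beta\leq\gamma<\beta\rot{1}$, $\alpha\leq\beta$ and $\alpha\rot{\eps}\leq\gamma$, then $\alpha\rot{\eta s}\leq\beta\boxplus s\gamma$.
\item If $\gamma\leq\beta<\gamma\rot{1}$, $\beta\leq\alpha$ and $\gamma\rot{\eps}\leq\alpha$, then $(\beta\boxplus s\gamma)\rot{\eta s}\leq\alpha$.
\end{enumerate}
In particular, $\sigma<\tau<\sigma\rot{1}$ implies $\sigma<\sigma\boxplus\tau<\tau$.
\end{lemma}
\begin{proof}
Passing to the opposite category negates phases and reverses the order, so it suffices to prove (1).
Choose $0<\delta<1$ with $\gamma\leq\beta\rot{\delta}$, and put $\mu=\beta\boxplus s\gamma$. Then $\alpha\leq\beta\leq\mu\leq\gamma\leq\beta\rot{\delta}$.

Let $0\neq A\in\cP_\alpha(\psi)$, and take the triangle $K\to A\to B$ in which $B$ is the last HN factor for $\mu$. Its phase $\phi$ is at least $\psi$, and we must show that $\phi-\psi\geq\eta s$. By requiring $\eta\leq\eps/2$, we may assume that $\phi-\psi\leq\eps/2$. We have
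\[
A\in\cP_\beta({\geq}\,\psi)\cap\cP_\gamma({\geq}\,\psi+\eps),\qquad K[1]\in\cP_\beta({>}\,\phi)\cap\cP_\gamma({>}\,\phi+1).
\]
Together with $B\in\cP_\mu(\phi)$, this gives $B\in\cP_\beta[\psi,\phi]\cap\cP_\gamma[\phi+\eps/2,\phi+\delta]$. Hence, with $u=\min(\sin(\pi\eps/2),\sin\pi\delta)$,
\[
0=\Im\bigl(e^{-\ii\pi\phi}(Z_\beta(B)+sZ_\gamma(B))\bigr)\geq-\pi(\phi-\psi)|Z_\beta(B)|+su\,m_\gamma(B).
\]
If $C$ is a support constant for $\gamma$, then $|Z_\beta(B)|\leq C\|Z_\beta\|m_\gamma(B)$. Therefore $\phi-\psi\geq su/(\pi C\|Z_\beta\|)$, as required.
The last assertion is the case $\alpha=\beta$, $s=1$ of (1) and (2).
\end{proof}

\section{Proof of the main theorem: the Gepner point}\label{sec:gepner}
We first establish some plane geometry for stability conditions.

\begin{definition}
Let $N\geq3$. A \emph{convex $N$-gon} in $\Stab(\cD)$ is a sequence of \emph{sides} $\rho_k=(Z_k,\cP_k)$, $k\in\ZZ$, with
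\[
\rho_k<\rho_{k+1},\qquad\rho_{k+N}=\rho_k\rot{2},\qquad Z_1+\dots+Z_N=0.
\]
\end{definition}

As in the plane, the closing condition bounds the exterior angles.

\begin{lemma}\label{lem:angle}
In a convex $N$-gon we have $\rho_{k+1}<\rho_k\rot{1}$ for all $k$.
\end{lemma}
\begin{proof}
After reindexing, it suffices to compare $\rho_1$ and $\rho_0$. Choose $0<\theta<1/2$ with $\rho_j\rot{\theta}\leq\rho_{j+1}$ for all $j$, and let $0<\eps<\theta/2$.
Given $E\in\cP_0(\phi)$, take the triangle $A\to E\to B$ with $A\in\cP_1({>}\,\phi+1-\eps)$ and $B\in\cP_1({\leq}\,\phi+1-\eps)$.
Then $B[-1]\in\cP_0({\leq}\,\phi)$, so $A\in\cP_0({\leq}\,\phi)=\cP_N({\leq}\,\phi+2)$. It follows that
\[
A\in\cP_j\bigl(\phi+1-\eps+(j-1)\theta,\ \phi+2-(N-j)\theta\bigr]\qquad(1\leq j\leq N).
\]
Put $y_j=\Im(e^{-\ii\pi\phi}Z_j(A))$, and let $C$ be a support constant for $\rho_2$. Since $N\geq3$, these phase bounds give
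\[
y_1\leq\pi\eps|Z_1(A)|\leq\pi\eps C\|Z_1\|m_{\rho_2}(A),\qquad y_2\leq-\sin(\pi\theta/2)\,m_{\rho_2}(A),
\]
and $y_j\leq0$ for $3\leq j\leq N$.
But $\sum_jy_j=0$. So if $\eps$ is small enough, independently of $E$, then $A=0$. This says that $\rho_1\leq\rho_0\rot{1-\eps}$.
\end{proof}

Adjacent sides of a convex $N$-gon are therefore summable. If $N\geq4$, we can \emph{merge} two adjacent sides by replacing them, in each period, with their sum. The result is a convex $(N-1)$-gon.

\begin{lemma}\label{lem:diagonals}
A convex $N$-gon has \emph{diagonals} $\Delta(p,q)\in\Stab(\cD)$, for $0<q-p<N$, with charges $Z_p+\dots+Z_{q-1}$ and with the following properties:
\begin{enumerate}
\item $\rho_{p-1}\leq\Delta(p,q)\leq\rho_{p-1}\rot{1}$;
\item $\Delta(p,q)<\Delta(p,r)<\Delta(q,r)$ whenever $p<q<r<p+N$;
\item $\Delta(q,p+N)=\Delta(p,q)\rot{1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $q-p\leq N-2$, define $\Delta(p,q)$ by merging $\rho_p,\dots,\rho_{q-1}$ into a single side. In the resulting polygon this side follows $\rho_{p-1}$, so $\rho_{p-1}<\Delta(p,q)<\rho_{p-1}\rot{1}$ by Lemma \ref{lem:angle}. By Lemma \ref{lem:unique} it does not depend on the order of the merges.
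For $q-p=N-1$, put $\Delta(p,q)=\rho_{p-1}\rot{1}$. Then (1) holds, and so does (3) when $q-p=1$.

Let $p<q<r<p+N$. Merging three blocks of sides gives a convex $3$-gon with sides
\[
\alpha=\Delta(p,q),\qquad\beta=\Delta(q,r),\qquad\gamma=\Delta(r,p+N).
\]
Lemma \ref{lem:angle} gives $\beta<\alpha\rot{1}$, $\gamma<\beta\rot{1}$ and $\alpha\rot{2}<\gamma\rot{1}$.
So $\gamma\rot{-1}$ lies in $[\alpha,\beta]$. It has the same charge as $\alpha\boxplus\beta$, and hence $\gamma\rot{-1}=\alpha\boxplus\beta$.
By definition, $\Delta(p,r)$ equals $\alpha\boxplus\beta$ if $r-p\leq N-2$, and equals $\gamma\rot{-1}$ if $r-p=N-1$. Thus it equals both in either case.
This proves the remaining cases of (3), and (2) follows from Lemma \ref{lem:strict}.
\end{proof}

From now on we assume the hypotheses of Theorem \ref{thm:main}. Define
\[
R\sigma=\bigl((\Phi^{-1})^*\sigma\bigr)\rot{c'},\qquad\vartheta(\sigma)=c'-g(\sigma),\qquad\zeta=e^{2\pi\ii/h}.
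\]
Then $R^h\sigma=\sigma\rot{2}$, and $\Gep$ is the set of $\sigma$ with $R\sigma=\sigma\rot{2/h}$.
On $U$ we have $0<\vartheta\leq2/h$, and by \eqref{eq:g} the number $\vartheta(\sigma)$ is the largest $a$ with $\sigma\rot{a}\leq R\sigma$.

On charges, $R$ acts by the linear operator $RZ=e^{\ii\pi c'}Z\circ\Phi^{-1}$. It satisfies $R^h=1$, and by hypothesis it has no eigenvalue $1$. Thus $1+R+\dots+R^{h-1}=0$, and
\begin{equation}\label{eq:polygon}
\rho_k=R^k\sigma\quad\text{is a convex $h$-gon for every }\sigma\in U.
\end{equation}
Let $\Pi$ be the projection of $\Hom(\Lambda,\CC)$ onto the $\zeta$-eigenspace of $R$ along the other eigenspaces.

\begin{proposition}\label{prop:gepner}
There is a continuous map $G\colon U\to\Gep$ with the following properties.
\begin{enumerate}
\item The charge of $G(\sigma)$ is $\Pi Z_\sigma$, and $d(\sigma,G(\sigma))\leq3$.
\item If a sequence $\sigma_j\in U$ satisfies $G(\sigma_j)\to\gamma$ and $Z_{\sigma_j}\to Z_\gamma$, then $\sigma_j\to\gamma$.
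\item $G(\sigma)=\sigma$ for $\sigma\in\Gep$.
\end{enumerate}
\end{proposition}
\begin{proof}
We make the polygon \eqref{eq:polygon} first centrally symmetric, then affinely regular, and finally regular.

\smallskip
\noindent\emph{Step 1: long diagonals.}
Let $\ell=\lfloor h/2\rfloor$. If $h$ is even, put $n=\ell$ and $D_j=\Delta(j,j+\ell)$. If $h$ is odd, put $n=h$ and
\[
D_{2j}=\Delta(j,j+\ell),\qquad D_{2j+1}=\Delta(j,j+\ell+1).
\]
In both cases $n\geq2$. By Lemma \ref{lem:diagonals}(2) we have $\Delta(j,j+\ell)<\Delta(j,j+\ell+1)<\Delta(j+1,j+\ell+1)$. Using also Lemma \ref{lem:diagonals}(3) and the fact that $R$ commutes with sums, we get
\[
D_j<D_{j+1},\qquad D_{j+n}=D_j\rot{1},\qquad RD_j=D_{j+2n/h}.
\]

\smallskip
\noindent\emph{Step 2: smoothing.}
Put $s_k=\sin(\pi k/n)$ and $\omega=e^{\ii\pi/n}$. Since $D_{j+n}<D_{j+1}\rot{1}$, we may define
\[
X_j=s_1D_{j+1}\boxplus\dots\boxplus s_{n-1}D_{j+n-1}\ \in\ [D_j,D_j\rot{1}].
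\]
Clearly $X_{j+n}=X_j\rot{1}$. We claim that $X_j<X_{j+1}$.

Consider the tails $T_k=s_kD_{j+k}\boxplus\dots\boxplus s_{n-1}D_{j+n-1}$ for $1\leq k\leq n-1$. For $k\leq n-2$ we have $T_k=s_kD_{j+k}\boxplus T_{k+1}$ and $D_{j+k}<T_{k+1}$. So Lemma \ref{lem:strict} gives
\[
X_j=T_1<T_2<\dots<T_{n-1}<D_{j+n}.
\]
The ratios $r_k=s_{k-1}/s_k=\cos(\pi/n)-\sin(\pi/n)\cot(\pi k/n)$ increase strictly for $1\leq k\leq n-1$, starting from $r_1=0$. We have
\[
X_{j+1}=(r_2-r_1)T_2\boxplus\dots\boxplus(r_{n-1}-r_{n-2})T_{n-1}\boxplus s_{n-1}D_{j+n},
\]
because both sides lie in $[D_{j+1},D_{j+n}]$ and have the same charge. (For $n=2$ only the last term is present.) Each term on the right is strictly greater than $X_j$, which proves the claim.

Since $n\geq2$ and $X_{j+n}=X_j\rot{1}$, we can now choose $0<\eps\leq1/n$ such that
\begin{equation}\label{eq:X}
X_j\rot{\eps}\leq X_{j+1}\leq X_j\rot{1-\eps}\qquad\text{for all }j.
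\end{equation}
The expression $\sin(\pi(k-j)/n)Z_{D_k}$ is $n$-periodic in $k$, and $Z_{X_j}$ is its sum over one period. Therefore
\begin{equation}\label{eq:recurrence}
Z_{X_j}+Z_{X_{j+2}}=(\omega+\omega^{-1})Z_{X_{j+1}}.
\end{equation}

\smallskip
\noindent\emph{Step 3: the regular polygon.}
By \eqref{eq:X}, the pair $(X_j\rot{1-1/n},X_{j+1})$ is summable, with $a=1-1/n-\eps$ and $b=1/n-\eps$. Define
\[
Y_j=X_j\rot{1-1/n}\boxplus X_{j+1}.
\]
Its charge is $Z_{X_{j+1}}-\omega^{-1}Z_{X_j}$, so $Z_{Y_{j+1}}=\omega Z_{Y_j}$ by \eqref{eq:recurrence}.
Again by \eqref{eq:X}, both summands of $Y_j$, and hence $Y_j$ itself, lie in each of the intervals
\[
[X_j\rot{\eps},\ X_j\rot{1-\eps}]\qquad\text{and}\qquad[X_{j+1}\rot{\eps-1/n},\ X_{j+1}\rot{1-\eps-1/n}].
\]
The first of these statements, applied to $j+1$, places $Y_{j+1}\rot{-1/n}$ in the second interval. Lemma \ref{lem:unique} now gives $Y_{j+1}=Y_j\rot{1/n}$. Consequently
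\[
RY_0=Y_{2n/h}=Y_0\rot{2/h},
\]
so $Y_0\in\Gep$.

\smallskip
\noindent\emph{Step 4: normalization.}
The stability conditions $D_0,X_0,Y_0$ depend continuously on $\sigma$. Their charges are $p_D(R)Z_\sigma$, $p_X(R)Z_\sigma$ and $p_Y(R)Z_\sigma$, for polynomials which depend only on $h$.
Substituting $\zeta$ for $R$ in the charge of $D_j$ gives $\omega^jp_D(\zeta)$. From this we compute
\begin{equation}\label{eq:values}
p_D(\zeta)=\frac{\sin(\pi\ell/h)}{\sin(\pi/h)}e^{\ii\pi(\ell-1)/h},\qquad p_X(\zeta)=\frac{\ii n}{2}\,p_D(\zeta),\qquad p_Y(\zeta)=2\ii\sin(\pi/n)\,p_X(\zeta).
\end{equation}
The charge of $Y_0$ is a $\zeta$-eigenvector of $R$, so it equals $p_Y(\zeta)\Pi Z_\sigma$. Hence
\[
G(\sigma)=|p_Y(\zeta)|^{-1}\,Y_0\rot{-1-(\ell-1)/h}
\]
defines a continuous map $U\to\Gep$, and $G(\sigma)$ has charge $\Pi Z_\sigma$. By construction,
\begin{equation}\label{eq:links}
D_0\in[\rho_{-1},\rho_{-1}\rot{1}],\qquad X_0\in[D_0,D_0\rot{1}],\qquad Y_0\in[X_0,X_0\rot{1}].
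\end{equation}
Also $\rho_{-1}\in[\sigma\rot{-1},\sigma]$ by Lemma \ref{lem:angle}. Thus $Y_0\in[\sigma\rot{-1},\sigma\rot{3}]$, which proves (1).

For (2), note that $\gamma\in\Gep$ because $\Gep$ is closed. Along the sequence $\sigma_j$, the charges of $D_0,X_0,Y_0$ tend to the multiples of $Z_\gamma$ given by \eqref{eq:values}, and $Y_0$ tends to a positive multiple of $\gamma\rot{1+(\ell-1)/h}$.
By \eqref{eq:links} we have $d(X_0,Y_0\rot{-1/2})\leq1/2$. So Lemma \ref{lem:limits}(2) shows that $X_0$ tends to a positive multiple of $\gamma\rot{1/2+(\ell-1)/h}$.
In the same way, $D_0$ tends to a positive multiple of $\gamma\rot{(\ell-1)/h}$.
Finally, $u=(\ell+1)/h$ lies in $(0,1)$, and $d(\rho_{-1},D_0\rot{-u})\leq\max(u,1-u)<1$.
A third application of the lemma gives $\rho_{-1}\to\gamma\rot{-2/h}$. Applying $R$, we get $\sigma_j\to\gamma$.

Part (3) is the case of a constant sequence in (2).
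\end{proof}

At this point we have shown that $\Gep$ is nonempty whenever $U$ is.

\section{Proof of the main theorem: the flow}\label{sec:flow}
It is convenient to drop the scalar term of \eqref{eq:flow} and first study
\begin{equation}\label{eq:raw}
\dot Z_t=e^{-\ii\pi g(\sigma_t)}Z_t\circ\Phi=e^{\ii\pi\vartheta(\sigma_t)}R^{-1}Z_t.
\end{equation}
By Lemma \ref{lem:limits}(1), the function $g$ is locally Lipschitz on $U$ in the charts given by the charge. So both \eqref{eq:flow} and \eqref{eq:raw} have unique local solutions in $U$, depending continuously on the initial point.

For $\sigma\in U$, put $\sigma^-=(R^{-1}\sigma)\rot{\vartheta(\sigma)}$. Its charge is the right side of \eqref{eq:raw} at $\sigma$. By \eqref{eq:polygon} and Lemma \ref{lem:angle},
\begin{equation}\label{eq:velocity}
\sigma\rot{\vartheta(\sigma)-1}\leq\sigma^-\leq\sigma.
\end{equation}
Thus an Euler step for \eqref{eq:raw} is the sum $\sigma\boxplus s\sigma^-$, and we can apply the see-saw inequalities to it.

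\begin{lemma}\label{lem:monotone}
Along a solution of \eqref{eq:raw}, the function $\vartheta(\sigma_t)$ is nondecreasing. It is strictly increasing as long as it is less than $2/h$.
\end{lemma}
\begin{proof}
For $\sigma\in U$ and $1\leq r\leq h$, let $e_r(\sigma)$ be the largest $a$ with $\sigma\rot{a}\leq R^r\sigma$. Then
\[
e_1=\vartheta,\qquad r\vartheta\leq e_r\leq2,\qquad e_h=2,\qquad|e_r(\sigma)-e_r(\tau)|\leq2d(\sigma,\tau).
\]
Fix $t$, and write $\sigma=\sigma_t$, $\vartheta=\vartheta(\sigma)$ and $\sigma^s=\sigma\boxplus s\sigma^-$.
As $s\to0^+$, both $\sigma^s$ and $\sigma_{t+s}$ tend to $\sigma$, and their charges differ by $o(s)$. Lemma \ref{lem:limits}(1) gives
\begin{equation}\label{eq:euler}
e_r(\sigma_{t+s})=e_r(\sigma^s)+o(s).
\end{equation}
Since $\sigma^-\leq\sigma^s\leq\sigma$, we have
\[
\sigma^s\rot{\vartheta}\leq\sigma\rot{\vartheta}=R\sigma^-\leq R\sigma^s.
\]
Hence $e_1(\sigma^s)\geq\vartheta$. By \eqref{eq:euler}, the continuous function $t\mapsto\vartheta(\sigma_t)$ has nonnegative lower right Dini derivative everywhere, so it is nondecreasing.

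Suppose that it has a constant value $\vartheta<2/h$ on an open interval $J$. Let $r$ be the largest index such that $e_r(\sigma_t)=r\vartheta$ throughout $J$. Then $1\leq r<h$, and there is $t\in J$ for which $\sigma=\sigma_t$ satisfies
\[
2\eps:=e_{r+1}(\sigma)-(r+1)\vartheta>0.
\]
Put $\alpha_s=(R^r\sigma^s)\rot{-r\vartheta}$. From $\sigma^-\leq\sigma^s$ we get
\[
\sigma\leq(R^{r-1}\sigma)\rot{-(r-1)\vartheta}\leq\alpha_s.
\]
The definition of $\eps$ gives $\sigma^-\rot{2\eps}\leq(R^r\sigma)\rot{-r\vartheta}$, so $\sigma^-\rot{\eps}\leq\alpha_s$ for small $s$.
Now apply Lemma \ref{lem:strict}(2) with $\beta=\sigma$ and $\gamma=\sigma^-$. It gives $\eta>0$ with $\sigma^s\rot{\eta s}\leq\alpha_s$ for all small $s$, that is, $e_r(\sigma^s)\geq r\vartheta+\eta s$.
By \eqref{eq:euler} this contradicts the choice of $r$.
\end{proof}

For a solution of \eqref{eq:raw}, put $w(t)=\zeta^{-1}\int_0^te^{\ii\pi\vartheta(\sigma_u)}\,du$. Then $\Pi Z_t=e^{w(t)}\Pi Z_0$. By Proposition \ref{prop:gepner} and uniqueness of path lifting,
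\begin{equation}\label{eq:anchor}
G(\sigma_t)=w(t)*G(\sigma_0),\qquad\text{and hence}\qquad d(\sigma_t,\sigma_0)\leq6+t.
\end{equation}
This bounds the movement of phases. We next show that an object can lose mass only by moving in phase.

\begin{lemma}\label{lem:complete}
Every solution of \eqref{eq:raw} starting in $U$ exists, and remains in $U$, for all $t\geq0$.
\end{lemma}
\begin{proof}
Suppose that the maximal interval of existence is $[0,T)$ with $T<\infty$. Put
\[
\vartheta_0=\vartheta(\sigma_0)\in(0,1),\qquad\kappa=\cot\pi\vartheta_0,\qquad M_t=m_{\sigma_t,-\pi\kappa}.
\]
We claim that $M_{t_1}(E)\geq M_0(E)$ for every $t_1<T$ and every $E\in\cD$.

The real linear function $L(z)=\Re z-\kappa\Im z$ satisfies $L(e^{-\ii\pi x})=\sin(\pi(x+\vartheta_0))/\sin\pi\vartheta_0$. It is therefore nonnegative on the sector of arguments $[-\pi(1-\vartheta_0),0]$.
By \eqref{eq:velocity} and Lemma \ref{lem:monotone}, this sector contains $\dot Z_t(F)/Z_t(F)$ for every $\sigma_t$-semistable $F$.

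Let $0\leq t<t+s\leq t_1$, and let $E$ be $\sigma_{t+s}$-semistable of phase $\phi$. Let $E_j$ be its HN factors for $\sigma_t$, with phases $\phi+x_j$, and put $u_j=\dot Z_t(E_j)/Z_t(E_j)$.
The path $Z_t$ is $C^1$ on the compact interval $[0,t_1]$. So Lemma \ref{lem:limits}(1) gives $x_j=O(s)$, $u_j=O(1)$ and
\[
e^{-\ii\pi\phi}Z_{t+s}(E_j)=|Z_t(E_j)|\bigl(1+\ii\pi x_j+su_j+o(s)\bigr),
\]
with all estimates uniform in $t$, $E$ and $j$. Apply $L$ and sum over $j$. Since $L(u_j)\geq0$, we find
\[
|Z_{t+s}(E)|\geq\sum_j|Z_t(E_j)|\bigl(1-\pi\kappa x_j-o(s)\bigr)\geq(1-o(s))\sum_j|Z_t(E_j)|e^{-\pi\kappa x_j}.
\]
In other words, $M_{t+s}(E)\geq(1-o(s))M_t(E)$.
Applying Proposition \ref{prop:ikeda} for $M_t$ to HN filtrations for $\sigma_{t+s}$ extends this inequality to all objects $E$, with the same error term.
Now divide $[0,t_1]$ into steps of equal length $s$ and let $s\to0$. The accumulated factor tends to $1$, which proves the claim.

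For $E\in\cP_{\sigma_t}(\phi)$, the claim and \eqref{eq:anchor} yield
\[
|Z_t(E)|=e^{\pi\kappa\phi}M_t(E)\geq e^{\pi\kappa\phi}M_0(E)\geq e^{-\pi|\kappa|(6+T)}m_{\sigma_0}(E).
\]
So the $\sigma_t$ with $t<T$ have a common support constant. Their charges solve a linear equation with bounded coefficients, and therefore converge as $t\to T$.
By Lemma \ref{lem:limits}(3), the path $\sigma_t$ converges in $\Stab(\cD)$. Its limit has $\vartheta\geq\vartheta_0$, so it lies in $U$. The solution thus extends beyond $T$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\sigma_t$ solves \eqref{eq:raw}, then $(-w(t))*\sigma_t$ solves
\[
\dot Z_t=e^{\ii\pi\vartheta}(R^{-1}Z_t-\zeta^{-1}Z_t),
\]
which is \eqref{eq:flow}. Since $g$ is $\CC$-invariant, Lemmas \ref{lem:monotone} and \ref{lem:complete} give the existence of the semiflow and part (1).
Denote this semiflow by $H_t$. It fixes $\Gep$ pointwise, and $G\circ H_t=G$ by \eqref{eq:anchor}.

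Decompose the charge of $H_t(\sigma)$ into eigenvectors of $R$, with eigenvalues $\zeta^k$ for $1\leq k\leq h-1$. The component with $k=1$ is constant. For $2\leq k\leq h-1$, the norm of the $k$th component has logarithmic growth rate
\[
\cos\pi\Bigl(\frac{2k}{h}-\vartheta\Bigr)-\cos\pi\Bigl(\frac2h-\vartheta\Bigr)\leq\cos\frac{2\pi}{h}-\cos\pi\Bigl(\frac2h-\vartheta(\sigma)\Bigr)<0,
\]
where $\vartheta=\vartheta(H_t(\sigma))\in[\vartheta(\sigma),2/h]$. Here we used that $2k/h-\vartheta$ lies in $[2/h,2-2/h]$.
So the charge of $H_t(\sigma)$ converges exponentially to $\Pi Z_\sigma$, locally uniformly in $\sigma$.

If $\sigma_j\to\sigma$ in $U$ and $t_j\to\infty$, it follows that the charges of $H_{t_j}(\sigma_j)$ tend to the charge of $G(\sigma)$, while $G(H_{t_j}(\sigma_j))=G(\sigma_j)\to G(\sigma)$. By Proposition \ref{prop:gepner}(2), we get $H_{t_j}(\sigma_j)\to G(\sigma)$.
Thus setting $H_\infty=G$ gives a continuous map $[0,\infty]\times U\to U$. It is a strong deformation retraction onto $\Gep$ and preserves every sublevel set of $g$. This proves (2).

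For (3), let $T(\sigma)$ be the least $t\geq0$ with $g(H_t(\sigma))\leq y$. It is finite because $g(H_t(\sigma))\to c<y$.
By (1), we have $g(H_t(\sigma))>y$ for $0\leq t<T(\sigma)$ and $g(H_t(\sigma))<y$ for $t>T(\sigma)$. For fixed $t$, each of these inequalities is an open condition on $\sigma$, so $T$ is continuous.
The homotopy $(s,\sigma)\mapsto H_{sT(\sigma)}(\sigma)$, with $s\in[0,1]$, is the required retraction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:serre}]
Every eigenvalue of $\mathbb{S}$ on $\Lambda\otimes\CC$ has $h$th power $(-1)^m$, whereas $e^{\ii\pi(m+1)/h}$ has $h$th power $(-1)^{m+1}$. So Theorem \ref{thm:main} applies to the relation $\mathbb{S}^{2h}\cong[2m]$, for which $c=m/h$ and $c'=(m+1)/h$.
Assertion (1) follows from part (2) of the theorem, and assertion (2) from part (1).

Under the hypothesis of (3), the charges of all Gepner points lie on one complex line. As the charge is a local homeomorphism, every $\CC$-orbit in $\Gep$ is open in $\Gep$ and homeomorphic to $\CC$. These orbits are therefore the connected components of $\Gep$, and each connected component of $\{\gldim\leq x\}$ deformation retracts onto one of them.
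\end{proof}

\end{document}
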